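\documentclass[12pt, reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\M{\mathbb{M}}
\def\X{\mathcal{X}}
\def\G{\mathcal{G}}
\def\K{\mathfrak{K}}
\def\Sch{\mathscr{S}}
\def\Op{\mathfrak{Op}}
\def\supp{\mathop{\rm supp}\nolimits}
\def\tGamma{\widetilde{\Gamma}}
\def\talpha{\tilde{\alpha}}
\def\tbeta{\tilde{\beta}}
\def\tgamma{\tilde{\gamma}}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title[Gabor matrices of magnetic operators via covariance]{Gabor matrices of magnetic pseudo-differential operators via covariance}
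\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35S05. Secondary: 42C15, 81Q10}
\keywords{Gabor frames, magnetic Weyl calculus, gauge covariance.}

\begin{document}

\begin{abstract}
In this note we give a short proof of the theorem of Cornean, Helffer and Purice \cite{CHP-24} which characterizes the magnetic pseudo-differential operators on $\R^d$ ($d\geq1$) with symbols in $S^p_0$ through the off-diagonal decay of their matrices in a tight Gabor frame. We deduce both implications from the elementary case of Schwartz symbols, by moving the origin of the phase space and changing the gauge. No oscillatory integrals and no magnetic fluxes have to be estimated. The same proof covers tempered weights and asymmetric quantizations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main goals}
In this note we revisit the main theorem of \cite{CHP-24} (Theorem \ref{T-main} below), which concerns the magnetic Weyl quantization $\Op^A$ of \cite{MP-04,IMP-07}. It says that a tempered distribution $\Phi$ lies in the H\"ormander class $S^p_0$ exactly when the matrix of $\Op^A(\Phi)$ in the magnetic Gabor frame of \cite{CHP-18} decays rapidly away from the diagonal and is of order $p$ in the momenta along it. The theorem was extended to tempered weights in \cite{Th-26}, and versions for super operators appear in \cite{LL-24,CT-26}. For results of this type without magnetic field, see \cite{G-06,GR-08,BC-22}.

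The proofs in \cite{CHP-24,Th-26}, on which \cite{CT-26} also relies, have three parts. The first is preliminary: one justifies the expansion of an operator in the frame. In the second, a matrix element is written as an oscillatory integral over $\R^{3d}$. Stokes' formula brings in the fluxes through two triangles, and one integrates by parts in three groups of variables, so that the gain from one group pays for the growth which the other two produce. In the third, the symbol of a rank one operator is computed and estimated by a further integration by parts, and the result is summed over the sums and the differences of the indices.

Our goal is to show that \emph{the preliminary part already gives the theorem}. That part expresses the correspondence between Schwartz symbols and rapidly decreasing matrices, so it measures localization around the origin. However, a change of gauge only multiplies the matrix elements by phases. Hence its constants depend only on the sup-norms of the magnetic field and of its derivatives, and these norms are translation invariant. The same estimates therefore hold around every lattice point of the phase space (Proposition \ref{P-Schwartz}). To prove the direct implication we cut the symbol into pieces of unit size, and to prove the converse we cut the matrix into columns. In both cases the pieces are added up with the same inequality \eqref{E-sum}.

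The proof is self-contained. Apart from calculus, it uses only Fourier series and the basic properties of the Fourier transform on the Schwartz space. We integrate by parts once, to bound the Fourier coefficients of a smooth function with compact support.

Let us point out where the ingredients come from. For a fixed potential and around the origin, Proposition \ref{P-Schwartz} is essentially \cite[Lemmas 2.2 and 2.3]{Th-26}, in the form for kernels given in \cite[Section 3]{CT-26}; the rank one operators behind it also occur in \cite{LL-24}. Transversal gauges with a moving center are a standard tool, see for instance \cite[Section 2.1]{CT-26}. In the non-magnetic case, the covariance of Wigner functions is the starting point of \cite{G-06}. Viewing a symbol as a weighted sum of uniformly localized pieces is the idea of confinement of Bony and Lerner \cite{BL-89}; see \cite{Sj-07} for a lattice version. What we add is the observation that covariance lets the Schwartz case replace the second and the third part of the earlier proofs.

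\subsection{General notation}
Let $d\geq1$. We write $\X=\R^d$ for the configuration space, $\X^*\cong\R^d$ for its dual, and $X=(x,\xi)$ for the points of $\Xi:=\X\times\X^*$. In any dimension we put $(\tau_Yf)(X):=f(X+Y)$ and $\jb{X}:=\sqrt{1+|X|^2}$. From $\jb{X+Y}^2\leq2\jb{X}^2\jb{Y}^2$ one gets Peetre's inequality:
\begin{equation}\label{E-Peetre}
\jb{X+Y}^s\leq 2^{|s|/2}\jb{X}^s\jb{Y}^{|s|},\quad\forall s\in\R.
\end{equation}
The topology of the Schwartz space $\Sch$ is given by the increasing family of norms
$$
\|f\|_n:=\max_{|k|\leq n}\,\sup_X\,\jb{X}^n|\partial^kf(X)|,\quad n\in\N.
$$
For $f\in\Sch$ and $F\in\Sch'$ we set $(f,F):=\langle F,\overline{f}\rangle_{\Sch',\Sch}$. This extends the scalar product of $L^2$, taken anti-linear in its first argument. The constants denoted by $C$ may change from line to line, and never depend on lattice indices or on points of $\X$ or $\Xi$.

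\subsection{The magnetic field}
As in \cite{CHP-24}, the magnetic field $B$ is a real, smooth, closed 2-form on $\X$ whose components satisfy
$$
|||B|||_N:=\max_{j,l}\,\max_{|k|\leq N}\,\sup_{x\in\X}|\partial^kB_{jl}(x)|<\infty,\quad\forall N\in\N.
$$
A vector potential for $B$ is a real smooth 1-form $A$, polynomially bounded together with each of its derivatives, such that $B_{jl}=\partial_jA_l-\partial_lA_j$. We set
\begin{equation}\label{D-circ}
\int_{[x,y]}A:=\int_0^1(y-x)\cdot A\big(x+s(y-x)\big)\,ds,\qquad\Lambda^A(x,y):=e^{-i\int_{[x,y]}A}.
\end{equation}
With $F(x):=\int_{[0,x]}A$ one has $A=A^\circ+dF$, where $A^\circ$ is the transversal gauge:
\begin{equation}\label{D-transv}
A^\circ_l(x)=\sum_{j=1}^d\int_0^1s\,x_j\,B_{jl}(sx)\,ds,\qquad\text{hence}\quad|\partial^kA^\circ(x)|\leq C_k\,|||B|||_{|k|}\,\jb{x}.
\end{equation}
This is the only estimate on the magnetic data that we need.

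\section{The Gabor frame and the Schwartz symbols}

\subsection{Definition}
We fix $g\in C_0^\infty(\X;[0,1])$ with
\begin{equation}\label{D-g}
\supp g\subset(-1,1)^d,\qquad\sum_{\gamma\in\Z^d}g(x-\gamma)^2=1,\quad\forall x\in\X.
\end{equation}
The points of the lattice $\tGamma:=\Z^d\times\Z^d\subset\Xi$ are denoted by $\talpha=(\alpha,\alpha')$, $\tbeta=(\beta,\beta')$ and $\tgamma=(\gamma,\gamma')$.

\begin{definition}[\cite{CHP-18,CHP-24}]
The magnetic Gabor frame consists of the functions
$$
\G^A_{\talpha}(x):=(2\pi)^{-d/2}\,\Lambda^A(x,\alpha)\,g(x-\alpha)\,e^{i\alpha'\cdot(x-\alpha)},\quad\talpha\in\tGamma.
$$
\end{definition}
In \cite{CHP-24} the same functions are labeled by $(\alpha,\alpha^*)$, with $\alpha^*:=2\pi\alpha'$.

\subsection{The infinite matrix associated with a symbol}
We start from the usual, non-magnetic, Weyl kernel of $\phi\in\Sch(\Xi)$:
$$
(\K\phi)(x,y):=(2\pi)^{-d}\int_{\X^*}d\xi\,e^{i\xi\cdot(x-y)}\,\phi\big((x+y)/2,\xi\big).
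$$
The map $\K$ is a partial Fourier transform followed by a volume preserving linear change of variables. It is thus a topological isomorphism from $\Sch(\Xi)$ onto $\Sch(\X\times\X)$, it extends to tempered distributions, and for $\phi\in\Sch(\Xi)$ and $\Phi\in\Sch'(\Xi)$ we have:
\begin{equation}\label{F-K}
(\K\phi,\K\Phi)=(2\pi)^{-d}(\phi,\Phi),\qquad(\K\tau_{\tgamma}\phi)(x,y)=e^{-i\gamma'\cdot(x-y)}(\K\phi)(x+\gamma,y+\gamma).
\end{equation}
By definition \cite{MP-04}, $\Op^A(\Phi):\Sch(\X)\to\Sch'(\X)$ is the operator with distribution kernel $\Lambda^A\,\K\Phi$. We are interested in its matrix:
$$
\M^A[\Phi]_{\talpha,\tbeta}:=\big(\G^A_{\talpha}\,,\,\Op^A(\Phi)\,\G^A_{\tbeta}\big).
$$
Let $W^A_{\talpha,\tbeta}\in\Sch(\Xi)$ be the symbol of the rank one operator $f\mapsto(\G^A_{\tbeta},f)\,\G^A_{\talpha}$. Explicitly:
\begin{equation}\label{D-W}
\K W^A_{\talpha,\tbeta}=\overline{\Lambda^A}\,\big(\G^A_{\talpha}\otimes\overline{\G^A_{\tbeta}}\big)=h^A_{\alpha,\beta}\,e_{\talpha,\tbeta},
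\end{equation}
where
\begin{align*}
h^A_{\alpha,\beta}(x,y)&:=g(x-\alpha)\,g(y-\beta)\,\exp\Big(i\int_{[\alpha,x]}A+i\int_{[x,y]}A+i\int_{[y,\beta]}A\Big),\\
e_{\talpha,\tbeta}(x,y)&:=(2\pi)^{-d}\,e^{i\alpha'\cdot(x-\alpha)-i\beta'\cdot(y-\beta)}.
\end{align*}
For fixed $\alpha$ and $\beta$, the functions $e_{\talpha,\tbeta}$ form the orthonormal Fourier basis of the cube $Q_{\alpha,\beta}:=(\alpha,\beta)+(-\pi,\pi)^{2d}$, and $h^A_{\alpha,\beta}\in C_0^\infty(Q_{\alpha,\beta})$. The definitions and \eqref{F-K} give:
\begin{equation}\label{F-M}
\M^A[\Phi]_{\talpha,\tbeta}=\big(h^A_{\alpha,\beta}\,e_{\talpha,\tbeta}\,,\,\K\Phi\big)=(2\pi)^{-d}\big(W^A_{\talpha,\tbeta}\,,\,\Phi\big),\quad\forall\Phi\in\Sch'(\Xi).
\end{equation}

Up to constant phases, these symbols are gauge invariant and translation covariant:
\begin{equation}\label{F-cov}
W^{A+dF}_{\talpha,\tbeta}=e^{i(F(\beta)-F(\alpha))}\,W^A_{\talpha,\tbeta},\qquad\tau_{\tgamma}W^A_{\talpha,\tbeta}=e^{-i\gamma'\cdot(\alpha-\beta)}\,W^{\tau_\gamma A}_{\talpha-\tgamma,\tbeta-\tgamma}.
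\end{equation}
The first identity holds because the three segments in $h^A_{\alpha,\beta}$ form a path from $\alpha$ to $\beta$. For the second one, apply $\K$ and use \eqref{F-K} together with
\begin{align*}
h^A_{\alpha,\beta}(x+\gamma,y+\gamma)&=h^{\tau_\gamma A}_{\alpha-\gamma,\beta-\gamma}(x,y),\\
e^{-i\gamma'\cdot(x-y)}\,e_{\talpha,\tbeta}(x+\gamma,y+\gamma)&=e^{-i\gamma'\cdot(\alpha-\beta)}\,e_{\talpha-\tgamma,\tbeta-\tgamma}(x,y).
\end{align*}

\subsection{Schwartz symbols around an arbitrary center}
The center $\tgamma$ in the next statement can be chosen freely. This freedom is what we shall exploit in Section \ref{S-main}.

\begin{proposition}\label{P-Schwartz}
{\rm (i)}. For every $n\in\N$ there exist $N=N(n,d)\in\N$ and a constant $C$, depending only on $n$, $d$, $g$ and $|||B|||_N$, such that for all $\phi\in\Sch(\Xi)$ and all $\talpha,\tbeta,\tgamma\in\tGamma$:
\begin{align}
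\big|\M^A[\phi]_{\talpha,\tbeta}\big|&\leq C\,\|\tau_{\tgamma}\phi\|_N\,\jb{\talpha-\tgamma}^{-n}\jb{\tbeta-\tgamma}^{-n},\label{E-an}\\
\big\|\tau_{\tgamma}W^A_{\talpha,\tbeta}\big\|_n&\leq C\,\jb{\talpha-\tgamma}^{N}\jb{\tbeta-\tgamma}^{N}.\label{E-syn}
\end{align}

\noindent{\rm (ii)}. Every $\Phi\in\Sch'(\Xi)$ has the expansion
\begin{equation}\label{F-exp}
\Phi=\sum_{\talpha,\tbeta\in\tGamma}\M^A[\Phi]_{\talpha,\tbeta}\,W^A_{\talpha,\tbeta},
\end{equation}
which converges absolutely when tested against any Schwartz function.
\end{proposition}

\begin{proof}
(i). By \eqref{F-M} and \eqref{F-cov}, the two estimates for the data $(A,\phi,\talpha,\tbeta,\tgamma)$ coincide with those for $(\tau_\gamma A,\tau_{\tgamma}\phi,\talpha-\tgamma,\tbeta-\tgamma,0)$. The form $\tau_\gamma A$ is a vector potential for $\tau_\gamma B$, and $|||\tau_\gamma B|||_N=|||B|||_N$. Hence it is enough to treat $\tgamma=0$. By the first identity in \eqref{F-cov} we may then also assume that $A=A^\circ$.

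Put $\rho:=\jb{(\alpha,\beta)}$ and $\sigma:=\jb{(\alpha',\beta')}$. On $Q_{\alpha,\beta}$ we have $C^{-1}\rho\leq\jb{(x,y)}\leq C\rho$. By \eqref{D-circ} and \eqref{D-transv}, each derivative of the exponent in $h^A_{\alpha,\beta}$ is bounded on this cube by $C\rho^2$, so that
$$
|\partial^kh^A_{\alpha,\beta}|\leq C_k\,\rho^{2|k|},
$$
where $C_k$ depends only on $k$, $d$, $g$ and $|||B|||_{|k|}$. Since $(1-\Delta)e_{\talpha,\tbeta}=\sigma^2e_{\talpha,\tbeta}$, the Leibniz rule applied to \eqref{F-M} and to \eqref{D-W} gives, for all $n,m\in\N$:
\begin{align*}
\big|\M^A[\phi]_{\talpha,\tbeta}\big|&=\sigma^{-2n}\Big|\Big(e_{\talpha,\tbeta}\,,\,(1-\Delta)^n\big(\overline{h^A_{\alpha,\beta}}\,\K\phi\big)\Big)_{L^2(Q_{\alpha,\beta})}\Big|\leq C\,(\rho\sigma)^{-2n}\,\|\K\phi\|_{6n},\\
\big\|\K W^A_{\talpha,\tbeta}\big\|_m&\leq C\,\rho^{3m}\sigma^m.
\end{align*}
As $\max(\rho,\sigma)\leq\jb{\talpha}\jb{\tbeta}\leq(\rho\sigma)^2$, the estimates \eqref{E-an} and \eqref{E-syn} follow from the continuity of $\K$ and of $\K^{-1}$ on the Schwartz space.

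(ii). Let $\phi\in\Sch(\Xi)$. By (i) with $\tgamma=0$, the series $\sum\M^A[\phi]_{\talpha,\tbeta}W^A_{\talpha,\tbeta}$ converges absolutely in $\Sch(\Xi)$. To identify its sum we apply $\K$ and first sum the Fourier series in $(\alpha',\beta')$. With \eqref{D-g} we obtain:
$$
\sum_{\alpha,\beta}h^A_{\alpha,\beta}\sum_{\alpha',\beta'}\big(e_{\talpha,\tbeta}\,,\,\overline{h^A_{\alpha,\beta}}\,\K\phi\big)_{L^2(Q_{\alpha,\beta})}\,e_{\talpha,\tbeta}=\sum_{\alpha,\beta}|h^A_{\alpha,\beta}|^2\,\K\phi=\K\phi.
$$
The sum is therefore $\phi$. Pairing it with $\Phi\in\Sch'(\Xi)$ and using \eqref{F-M} twice, we get
$$
(\phi,\Phi)=\sum_{\talpha,\tbeta}\overline{\M^A[\phi]_{\talpha,\tbeta}}\,\big(W^A_{\talpha,\tbeta},\Phi\big)=\sum_{\talpha,\tbeta}\M^A[\Phi]_{\talpha,\tbeta}\,\big(\phi,W^A_{\talpha,\tbeta}\big)
$$
with absolute convergence, which is \eqref{F-exp}.
\end{proof}

\section{The matrix form of operators with H\"ormander symbols}\label{S-main}

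\subsection{Brief reminder of the symbol classes}
Let $p\in\R$ and $w(x,\xi):=\jb{\xi}^p$. The class $S^p_0(\Xi)$ consists of those $\Phi\in C^\infty(\Xi)$ for which
$$
\nu_N(\Phi):=\max_{|k|\leq N}\,\sup_{X\in\Xi}\,w(X)^{-1}|\partial^k\Phi(X)|<\infty,\quad\forall N\in\N.
$$
By \eqref{E-Peetre} we have, with $s=|p|$:
\begin{equation}\label{E-w}
w(Y)\leq C\,w(X)\,\jb{X-Y}^{s},\quad\forall X,Y\in\Xi.
\end{equation}
We fix an integer $r\geq s+2d+1$. Since $\sum_{\tgamma}\jb{X-\tgamma}^{-2d-1}$ is bounded on $\Xi$, it follows that
\begin{equation}\label{E-sum}
\sum_{\tgamma\in\tGamma}w(\tgamma)\,\jb{X-\tgamma}^{-r}\leq C\,w(X),\quad\forall X\in\Xi.
\end{equation}

\subsection{The main result}
We can now prove \cite[Theorem 3.1]{CHP-24}. We state it with the original momentum labels $\alpha^*=2\pi\alpha'$ and $\beta^*=2\pi\beta'$.

\begin{theorem}\label{T-main}
Let $p\in\R$ and $\Phi\in\Sch'(\Xi)$. Then the two conditions below are equivalent:

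\noindent{\rm (i)} $\Phi\in S^p_0(\Xi)$.

\noindent{\rm (ii)} For all $(n_1,n_2)\in\N^2$, the matrix of $\Op^A(\Phi)$ satisfies:
\begin{equation}\label{F-decay}
\sup_{\talpha,\tbeta\in\tGamma}\,\jb{\alpha-\beta}^{n_1}\jb{\alpha^*-\beta^*}^{n_2}\jb{\alpha^*+\beta^*}^{-p}\,\big|\M^A[\Phi]_{\talpha,\tbeta}\big|<\infty.
\end{equation}
\end{theorem}

We have $\alpha^*+\beta^*=4\pi\beta'+2\pi(\alpha'-\beta')$. By \eqref{E-Peetre}, the ratio $\jb{\alpha^*+\beta^*}^p/w(\tbeta)$ and its inverse are thus both bounded by $C\jb{\alpha'-\beta'}^{|p|}$. Hence (ii) is the same as:
\begin{equation}\label{F-decay2}
\mu_n(\Phi):=\sup_{\talpha,\tbeta\in\tGamma}\,\jb{\talpha-\tbeta}^{n}\,w(\tbeta)^{-1}\big|\M^A[\Phi]_{\talpha,\tbeta}\big|<\infty,\quad\forall n\in\N.
\end{equation}

\medskip
\noindent{\it Proof that (i) implies (ii)}.\\
We cut the symbol into pieces of unit size. Let $\chi(x,\xi):=g(x)^2g(\xi)^2$ and $\Phi_{\tgamma}:=(\tau_{-\tgamma}\chi)\,\Phi$. By \eqref{D-g} and dominated convergence, $\Phi=\sum_{\tgamma}\Phi_{\tgamma}$ weakly in $\Sch'(\Xi)$. Since $\chi$ has compact support, \eqref{E-w} gives for every $N$:
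$$
\|\tau_{\tgamma}\Phi_{\tgamma}\|_N=\|\chi\,\tau_{\tgamma}\Phi\|_N\leq C\,\nu_N(\Phi)\,w(\tgamma).
$$
We apply \eqref{E-an} to $\Phi_{\tgamma}$, with center $\tgamma$ and with $n+r$ in place of $n$. Then we use $\jb{\talpha-\tbeta}\leq\sqrt2\,\jb{\talpha-\tgamma}\jb{\tbeta-\tgamma}$ and \eqref{E-sum}:
$$
\jb{\talpha-\tbeta}^n\big|\M^A[\Phi]_{\talpha,\tbeta}\big|\leq C\,\nu_N(\Phi)\sum_{\tgamma\in\tGamma}w(\tgamma)\,\jb{\tbeta-\tgamma}^{-r}\leq C\,\nu_N(\Phi)\,w(\tbeta).
$$
This is \eqref{F-decay2}.\qed

\medskip
\noindent{\it Proof that (ii) implies (i)}.\\
We cut the matrix into columns, and take the column index as center. Let $k$ be a multi-index. The estimate \eqref{E-syn} with $\tgamma=\tbeta$ and $n=r+|k|$ provides an $N$ such that
$$
\big|\partial^kW^A_{\talpha,\tbeta}(X)\big|\leq C\,\jb{\talpha-\tbeta}^N\jb{X-\tbeta}^{-r},\quad\forall X\in\Xi.
$$
Let $N':=N+2d+1$. From \eqref{F-decay2} and \eqref{E-sum} we get:
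\begin{align*}
\sum_{\talpha,\tbeta}\big|\M^A[\Phi]_{\talpha,\tbeta}\,\partial^kW^A_{\talpha,\tbeta}(X)\big|&\leq C\,\mu_{N'}(\Phi)\sum_{\tbeta}w(\tbeta)\,\jb{X-\tbeta}^{-r}\sum_{\talpha}\jb{\talpha-\tbeta}^{-2d-1}\\
&\leq C\,\mu_{N'}(\Phi)\,w(X).
\end{align*}
For $X$ in a compact set we have $\jb{X-\tbeta}^{-r}\leq C\jb{\tbeta}^{-r}$, so the convergence is locally uniform. As $k$ is arbitrary, the series in \eqref{F-exp} converges in $C^\infty(\Xi)$ to an element of $S^p_0(\Xi)$. By Proposition \ref{P-Schwartz}(ii) and dominated convergence, this element is $\Phi$.\qed

\begin{remark}
The proof shows that for every $n$ there exist $N$ and $C$ with
$$
\mu_n(\Phi)\leq C\,\nu_N(\Phi),\qquad\nu_n(\Phi)\leq C\,\mu_N(\Phi),\qquad\forall\Phi\in S^p_0(\Xi),
$$
where $C$ depends only on $n$, $p$, $d$, $g$ and $|||B|||_N$. In particular, each supremum in \eqref{F-decay} is controlled by finitely many seminorms of $\Phi$ and of $B$, independently of the gauge. This is the form of the theorem from which the magnetic Calder\'on-Vaillancourt theorem is derived in \cite{CHP-24}.
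\end{remark}

\subsection{Tempered weights and other quantizations}
We finally note that the more general characterization obtained in \cite[Theorem 2.4]{Th-26} needs no extra work. For $t\in[0,1]$, let $\K_t$ be defined like $\K$, with $tx+(1-t)y$ in place of $(x+y)/2$, and let $\Op^A_t(\Phi)$ be the operator with kernel $\Lambda^A\,\K_t\Phi$.

\begin{corollary}
Let $t\in[0,1]$, let $w:\Xi\to(0,\infty)$ be any function which satisfies \eqref{E-w} for some $s\geq0$, and let $\Phi\in\Sch'(\Xi)$. Then $\Phi$ is smooth with $\nu_N(\Phi)<\infty$ for all $N$ if and only if the matrix of $\Op^A_t(\Phi)$ satisfies \eqref{F-decay2}.
\end{corollary}

\begin{proof}
In the two implications above, the weight entered only through \eqref{E-w}. The map $\K$ entered only through \eqref{F-K} and through being an isomorphism of Schwartz spaces, and $\K_t$ has these properties as well.
\end{proof}

\end{document}
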